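\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Odd}{\mathsf{Odd}}
\newcommand{\ccc}{\mathsf{CCC}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}[1]{\operatorname{dist}(#1,\Z)}
\allowdisplaybreaks

\title{Tight Bounds for Perturbed Balancing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A balancing network repeatedly evens out the tokens of matched processors, and the direction of each balancer decides where an excess token goes. In the smoothed model of Friedrich, Sauerwald and Vilenchik, an adversary sets the directions and each one is then flipped with probability $\alpha\le 1/2$. Let $w$ be the relaxation time of the network and $K$ the initial discrepancy. We show that after $\Oh(w\log(Kn))$ rounds the discrepancy is, with high probability, at most $2$ if $(1/2-\alpha)\sqrt w$ is below a constant, and $\Oh((1/2-\alpha)\sqrt w\log n)$ otherwise. For $w$ up to a small power of $n$ both bounds are optimal, outside a constant-factor window around the threshold. At $\alpha=1/2$ this lowers the best known general bound from $3$ to $2$. At $\alpha=0$ it replaces $w\log n$ by $\sqrt w\log n$.
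\end{abstract}

\maketitle

\section{Introduction}

How much randomness does a balancing network need in order to behave as though its tokens were divisible? We first recall what is known for adversarial and for fully random networks, then describe the smoothed model that joins the two, and then state our answer.

\subsection{Balancing (smoothing) networks}

Balancing networks go back to Aspnes, Herlihy and Shavit~\cite{AHS}. Each of $n$ processors holds some indivisible tokens. In every round a matching pairs up some of the processors. Each pair passes through a \emph{balancer}, which divides its tokens equally and hands the excess token, if there is one, to the processor it points to. The aim is a small \emph{discrepancy}, the gap between the largest and the smallest load. The benchmark is the \emph{idealized process}, in which tokens can be divided. In a periodic network with period $d$ and spectral gap $1-\lambda$, that process reduces a discrepancy of $K$ to $1$ within $\Oh(d\log(Kn)/(1-\lambda))$ rounds.

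What the real process achieves in this time depends on the directions. For arbitrary directions, Rabani, Sinclair and Wanka~\cite{RSW} proved a discrepancy of $\Oh(d\log n/(1-\lambda))$. For uniformly random directions, Sauerwald and Sun~\cite{SS}, following~\cite{FS}, obtained a constant when $d$ is bounded. Berenbrink et al.~\cite{BEF} recently obtained discrepancy $3$ for every $d$, and also for random matchings. This is the best general bound we know of.

Discrepancy $2$ was known in special cases. Mavronicolas and Sauerwald showed that a randomly directed cube-connected-cycles network $\ccc_n$ leaves a discrepancy of $\log\log n+\Theta(1)$~\cite{MS10}, while a cascade of about $150$ copies leaves $2$~\cite{MS09}. When the loads take only three consecutive values, the process is a two-species annihilation. For fair asynchronous dynamics, its extinction time is bounded in terms of the relaxation time in~\cite{RSSV}.

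\subsection{Smoothed analysis}

In smoothed analysis~\cite{ST} an adversary picks an instance, which is then perturbed at random. Friedrich, Sauerwald and Vilenchik~\cite{FSV} applied this to balancing networks by flipping each direction with probability $\alpha$. Their main theorem covers every sequence of matchings. For periodic networks it gives the discrepancy
\begin{equation}\label{eq:old}
 \Oh\left(\Big(\frac12-\alpha\Big)\frac{d\log(Kn)}{1-\lambda}+\frac{d\log\log n}{1-\lambda}\right),
\end{equation}
and for the $\ccc_n$ it gives $3(\frac12-\alpha)\log n+\log\log n+\Oh(1)$. They proved that the latter has the right order. We know of no later work on the range $0<\alpha<1/2$.

\subsection{The Model}

We use the model of~\cite{FSV}. A network on a vertex set $V$ of size $n$ is a sequence of matchings $M^{(1)},\dots,M^{(T)}$, not necessarily perfect. We write $[u:v]\in M^{(t)}$ for a balancer, listing each one once. All directions are fixed in advance. In the \emph{$\alpha$-perturbed} network, every balancer of every round is reversed independently with probability $\alpha\in[0,1/2]$. Throughout,
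\[
 \eps:=\tfrac12-\alpha .
\]

Vectors are row vectors, $\|\cdot\|$ is the $\ell_2$-norm, $e_u$ is a unit vector and $\one$ is the all-one vector. The load after round $t$ is $x^{(t)}\in\Z^V$. Negative loads are allowed, since adding a constant changes nothing. The average load is $\mu$, and $\disc(x^{(0)})\le K$ with $K\ge1$. The matrix $\bP^{(t)}$ averages each matched pair and fixes the other coordinates. We set $\bP^{[s,t]}=\bP^{(s)}\cdots\bP^{(t)}$, which is the identity if $s>t$. The idealized load is $\xi^{(t)}=x^{(0)}\bP^{[1,t]}$. Let $\lambda(\bQ)$ be the operator norm of $\bQ$ on the vectors orthogonal to $\one$.

We measure the speed of the idealized process in two ways.
\begin{itemize}
\item We call $w$ a \emph{relaxation time} if $\lambda(\bQ)\le1/2$ for the product $\bQ$ of any $w$ consecutive rounds.
\item We call $\tau$ a \emph{mixing time} if $\disc(y\bQ)\le\disc(y)/n$ for every real vector $y$ and the product $\bQ$ of any $\tau$ consecutive rounds.
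\end{itemize}
Since $\disc(y\bQ)\le\lambda(\bQ)\sqrt n\disc(y)$, one may always take $\tau=w\lceil\frac32\log n\rceil$. Here $\log$ is to base $2$. We assume that $n$ is large, and \emph{whp} means with probability $1-o(1)$.

Three elementary facts will be used repeatedly.
\begin{itemize}
\item[(F1)] $\bP^{(t)}$ is an orthogonal projection, and
\[
 \|f\|^2-\|f\bP^{(t)}\|^2=\|f-f\bP^{(t)}\|^2=\tfrac12\textstyle\sum_{[u:v]\in M^{(t)}}(f_u-f_v)^2 .
\]
\item[(F2)] For convex $\phi$ on $\Z$, the sum $\sum_v\phi(x^{(t)}_v)$ never increases. Neither does the discrepancy.
\item[(F3)] Both outputs of a balancer are non-decreasing functions of the input sum. Hence a round with given directions preserves the coordinatewise order of load vectors and does not increase their $\ell_1$-distance.
\end{itemize}

\subsection{Our Contribution}

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds for every network with relaxation time $w$, all directions, all inputs and all $\alpha\in[0,1/2]$. If $T\ge Cw\log(Kn)$, then with probability $1-\Oh(1/n)$ the $\alpha$-perturbed network satisfies
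\[
 \disc(x^{(T)})\le
 \begin{cases}
 2&\text{if }\eps\sqrt w\le c,\\
 C\eps\sqrt w\,\log n&\text{if }\eps\sqrt w>c.
 \end{cases}
\]
\end{thm}

The quantity $\eps\sqrt w$ compares two displacements of a token during one relaxation time. The bias moves it by up to $\eps w$ steps, and diffusion moves it by $\sqrt w$. While diffusion dominates, the adversary gains nothing at all.

The second case follows from a bound in terms of the mixing time, which can be much smaller than $w\log n$.

\begin{thm}\label{thm:mix}
Let the network have mixing time $\tau$, and let $\disc(\xi^{(t_0)})\le1$. If $T\ge t_0+601\tau$, then with probability $1-\Oh(1/n)$ the $\alpha$-perturbed network satisfies
\[
 \disc(x^{(T)})\le 2+\Oh\big(\eps\sqrt{\tau\log n}\big).
\]
\end{thm}

\noindent These theorems have the following consequences (Sections~\ref{sec:periodic} and~\ref{sec:ccc}).
\begin{itemize}
\item For periodic networks, \eqref{eq:old} improves to $2+\Oh(\eps\sqrt{d/(1-\lambda)}\,\log n)$. At $\alpha=0$ this also improves the bound of~\cite{RSW}.
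\item For $\alpha=1/2$ the discrepancy is $2$, improving the $3$ of~\cite{BEF}. For a periodic network and $K\ge n$, the number of rounds is within a constant factor of the true idealized balancing time, and not only of its spectral estimate. For such $K$ this answers the open question stated in the introduction of~\cite{BEF}.
\item A constant number of copies of the $\ccc_n$ leave a discrepancy below $\frac52+(2+o(1))\eps\log n$.
\end{itemize}

Our lower bound shows that the jump in Theorem~\ref{thm:main} is real.

\begin{thm}\label{thm:lower}
There are absolute constants $c',C'>0$ with the following property. Let $\eps\sqrt w\ge C'$ and $w\log n\le T\le n^{1/100}$. Then there are a network with $T$ rounds, between $n/2$ and $n$ vertices and relaxation time $w$, a choice of directions, and an input with $K\le n$, such that whp the $\alpha$-perturbed network satisfies
\[
 \disc(x^{(T)})\ge c'\,\frac{\eps\sqrt w\,\log n}{\log\big(2T/(w\log n)\big)} .
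\]
\end{thm}

\noindent We add three comments on optimality.
\begin{itemize}
\item For $T=\Oh(w\log n)$ the lower bound matches Theorem~\ref{thm:main}. So the worst-case discrepancy jumps from $2$ to order $\log n$ when $\eps\sqrt w$ passes from $c$ to $C'$.
\item The value $2$ cannot be lowered. If $\eps\sqrt w\le c$, then every network has an input whose discrepancy stays $2$ with probability at least $1-16T/(n-1)$ (Section~\ref{sec:two}). For $\alpha=1/2$ a bound of this form is due to~\cite{MS10}.
\item We do not locate the threshold inside $[c,C']$, and the networks in Theorem~\ref{thm:lower} are not periodic. Our upper bounds need a constant factor more rounds than the idealized process, so they say nothing about a single $\ccc_n$.
\end{itemize}

The lower bound needs many balancers to receive an odd number of tokens, since otherwise the bias has nothing to act on. The next lemma provides this from the mean alone. A law $p$ on $\Z$ is \emph{log-concave} if its support is an interval and $p(j)^2\ge p(j-1)p(j+1)$ for all $j$.

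\begin{lem}\label{lem:odd}
If $Y$ has a log-concave law with finite support, then $\Pr[Y\text{ is odd}]\ge\frac12\fr{\E Y/2}$.
\end{lem}

Several of our tools come from earlier work. The comparison with the idealized process and the local divergence are from~\cite{RSW}. Bounding the rounding noise by a telescoping sum of squares is from~\cite{SS}. Our tagged token is a variant of the height-sensitive process of~\cite{BEF}. Entropy increments are a known way to control gradients of transition probabilities, see~\cite{BDKY}, and Lemma~\ref{lem:pyth} is the orthogonality behind Gao's union bound for projections~\cite{Gao}. A square-root gain in the spectral gap was obtained in~\cite{BKK} for a restricted class of diffusion schemes. To our knowledge, the capacity argument of Section~\ref{sec:mix}, the two-coin argument of Section~\ref{sec:main} and the construction of Section~\ref{sec:lower} are new in this setting.

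\subsection{Paper's Organization}

Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and Lemma~\ref{lem:odd}. Section~\ref{sec:upper}, which can be read independently, proves Theorems~\ref{thm:mix} and~\ref{thm:main}. Sections~\ref{sec:periodic} and~\ref{sec:ccc} specialize them to periodic networks and to the $\ccc_n$.

\section{Proof of the Lower Bound}\label{sec:lower}

The network is a chain of large layers whose size doubles every $\Theta(\sqrt w)$ layers. The balancers between layers point towards the small end. We show that the mean loads of the layers obey a monotone recursion up to a negligible error. We then compare this recursion with a sloped profile that sinks very slowly.

\subsection{The network}

Let $\ell=\lfloor c_1\sqrt w\rfloor$ for a small constant $c_1$, and let $g=\lfloor(\log n)/10\rfloor$ and $R=g\ell$. By taking $C'$ large we may assume that $\eps\ell$ exceeds any given constant, and in particular that $\eps\ell\ge16$. The layers are $V_0,\dots,V_{R-1}$, with
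\[
 |V_r|=a_r:=N2^{\lfloor r/\ell\rfloor}.
\]
Here $N$ is the largest even integer for which the total size is at most $n$. Then $R\le T$, $N\ge n^{0.88}$, and the total size is at least $n/2$.

We choose the network at random. Call a balancer \emph{fair} if its direction is uniformly random; it stays so after the perturbation. A \emph{stage} has $16$ rounds, grouped into $14$ \emph{steps}.
\begin{itemize}
\item There are twelve \emph{mixing steps} of one round each. In each of them, every layer gets a uniformly random perfect matching of fair balancers.
\item There are two \emph{transfer steps} of two rounds each, one for even $r$ and one for odd $r$. In the first round, each $V_r$ of that parity with $r<R-1$ is matched into $V_{r+1}$ by a uniformly random injection. These balancers point to $V_r$. In the second round, if $a_{r+1}=2a_r$, the matched half of $V_{r+1}$ is paired with the other half by a uniformly random bijection of fair balancers.
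\end{itemize}
We use $T$ independent stages. By (F2), a lower bound at the end also holds after the first $T$ rounds.

\begin{lem}\label{lem:relax}
If $c_1$ is small enough, then whp $w$ is a relaxation time of the network.
\end{lem}

\begin{proof}
Consider a layer of size $a$ and a subset $U$ of size $s\le a/2$. Expose a random perfect matching by repeatedly revealing the partner of an unmatched vertex of $U$. Each partner lies in $U$ with conditional probability at most $s/a$. If at most $s/100$ edges leave $U$, then at least $0.495s$ exposures stay inside $U$, and there are at most $(100e)^{s/100}\le(a/s)^{s/10}$ patterns for the others. So this has probability at most $(s/a)^{s/3}$. The probability that it happens in all twelve matchings for some $U$ is at most
\[
 \textstyle\sum_{s\le a/2}(ea/s)^s(s/a)^{4s}=\Oh(a^{-3}).
\]
Hence whp, in every stage and layer, the mixing steps form a graph with edge expansion at least $1/100$.

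Fix a stage and a vector $f\perp\one$ with layer means $\bar f_r$. Let $\mathcal E$ be the sum of $(f_u-f_v)^2$ over the balancers of the stage. Cheeger's inequality gives $\sum_r\sum_{v\in V_r}(f_v-\bar f_r)^2=\Oh(\mathcal E)$. The injections then give $\sum_ra_r(\bar f_r-\bar f_{r+1})^2=\Oh(\mathcal E)$. Also
\[
 \sqrt{a_r}\,|\bar f_r-\bar f_{R-1}|\le\textstyle\sum_{j\ge0}2^{-\lfloor j/\ell\rfloor/2}\sqrt{a_{r+j}}\,|\bar f_{r+j}-\bar f_{r+j+1}|,
\]
and the kernel $2^{-\lfloor j/\ell\rfloor/2}$ has sum at most $4\ell$. By Young's convolution inequality,
\[
 \|f\|^2\le\|f-\bar f_{R-1}\one\|^2=\Oh(\ell^2\mathcal E).
\]

Let $f=f_0,f_1,\dots,f_{16}$ be the idealized evolution through the stage. By (F1), $\Delta:=\|f\|^2-\|f_{16}\|^2$ equals $\sum_i\|f_i-f_{i-1}\|^2$. The vector $f_i$ lies in the range of the $i$th projection, so the distance from $f$ to that range is at most $\|f-f_i\|\le\sqrt{16\Delta}$. Using (F1) again, $\mathcal E\le512\Delta$. Thus each stage multiplies $\|f\|^2$ by at most $1-\Omega(\ell^{-2})$, and $\Oh(\ell^2)$ rounds halve $\|f\|$.
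\end{proof}

\subsection{Reduction to a recursion}

The input will be constant on each layer and have discrepancy $K\le R$. Every step splits the vertices uniformly at random into groups of at most three that interact only among themselves.

We define a reference law $\pi_r$ for each layer. Initially it is the point mass at the input value. To perform a step, give the vertices of a group independent loads, with law $\pi_r$ in $V_r$, and run the group. All outputs in $V_r$ then have the same law, and this is the new $\pi_r$. Let $m_r$ be the mean of $\pi_r$, and put $S_r=\sum_{j\le r}a_jm_j$ and $S_{-1}=0$.

\begin{lem}\label{lem:meanfield}
Whp, after the last step the total load in $V_0\cup\dots\cup V_r$ differs from $S_r$ by at most $N$, for every $r$.
\end{lem}

\begin{proof}
For two laws on $\Z$, let $\operatorname{d}(\cdot,\cdot)$ be the $\ell_1$-distance of their distribution functions. It bounds the difference of the means. For the empirical laws of two lists of length $a$, the number $a\operatorname{d}$ is the least $\ell_1$-distance between rearrangements of the lists. Let $D=\sum_ra_r\operatorname{d}(\hat\pi_r,\pi_r)$, where $\hat\pi_r$ is the empirical law of the real loads in $V_r$. Initially $D=0$.

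Before a step, draw $a_r$ fresh independent samples from each $\pi_r$ and assign them to $V_r$ in the order of the real loads. Each value of an empirical distribution function has variance at most $1/a_r$. So the resulting vector has expected $\ell_1$-distance at most $\E D+K\sum_r\sqrt{a_r}$ from the real one.

Run the step on both vectors with the same matchings and directions. By (F3) their distance does not grow. The groups are uniformly random, so the order in which the samples were assigned is immaterial, and the groups of the auxiliary vector receive independent inputs. Each group has at most two vertices in $V_r$. Hence the distribution function of the auxiliary outputs in $V_r$ is an unbiased estimate of that of the new $\pi_r$, again with variance at most $1/a_r$.

Therefore a step increases $\E D$ by at most $2K\sum_r\sqrt{a_r}\le2K\sqrt{Rn}$. At the end, $\E D\le28TK\sqrt{Rn}=o(N)$, and Markov's inequality applies.
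\end{proof}

All the laws $\pi_r$ are log-concave. Indeed, suppose that the input sum of a balancer has law $p$, and that an output receives the excess token with probability $q$. That output has law
\[
 j\mapsto qp(2j-1)+p(2j)+(1-q)p(2j+1).
\]
Log-concavity is preserved by convolution and by restriction to the even integers, and the sequence $(1-q,1,q)$ is log-concave.

Mixing steps change no $m_r$. A transfer between $V_r$ and $V_{r+1}$ changes only $S_r$ among the partial sums. It adds $a_r(\frac12(m_{r+1}-m_r)+\eps\Pr[\text{odd sum}])$ to it. By Lemma~\ref{lem:odd}, the new value is at least
\begin{equation}\label{eq:rec}
 S_r-a_rF(m_r,m_{r+1}),\qquad F(m,m'):=\frac{m-m'}2-\frac\eps2\operatorname{dist}\Big(\frac{m+m'}2,\Z\Big).
\end{equation}
View the bound in~\eqref{eq:rec} as a function of $(S_{r-1},S_r,S_{r+1})$, through $m_j=(S_j-S_{j-1})/a_j$. It is continuous and piecewise linear. With $\vartheta=a_r/a_{r+1}\le1$, its slopes in the three arguments are
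\[
 \tfrac12\mp\tfrac\eps4,\qquad(1-\vartheta)(\tfrac12\pm\tfrac\eps4),\qquad\vartheta(\tfrac12\pm\tfrac\eps4).
\]
So it is non-decreasing in each of them.

\subsection{Proof of Theorem~\ref{thm:lower}}

Put $\delta=(R\ell/(800T))^2$, which is at most $1/2$. Let $\varphi$ solve
\[
 \varphi'=\tfrac\eps2\big(\fr{\varphi}+\delta\big),\qquad\varphi(0)=0 .
\]
Then $\varphi$ is increasing and $\varphi(y+L)=\varphi(y)+1$, where
\[
 L=\frac4\eps\ln\Big(1+\frac1{2\delta}\Big)\le\frac4\eps\ln\frac1\delta .
\]
In particular $|\varphi(y)-y/L|\le1$. The input is $\lceil\varphi(-r)\rceil$ on $V_r$, so $K\le R$.

The flux along this profile is small. Let $\Delta$ and $\bar m$ be the difference and the average of $\varphi(y)$ and $\varphi(y-1)$. Then $\Delta\le\frac\eps2(\fr{\bar m}+\frac\Delta2+\delta)$, so $\Delta\le\eps(\fr{\bar m}+\delta)$. This means that
\begin{equation}\label{eq:flux}
 F(\varphi(y),\varphi(y-1))\le\eps\delta/2\qquad\text{for all }y.
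\end{equation}

Set $\Gamma=2^{L/\ell+4}$, $\sigma=\eps\delta L\Gamma/\ell$ and $b=\eps\delta N\Gamma$. Define
\[
 \hat S_r(i)=\sum_{j\le r}a_j\varphi(-\sigma i-j)-bi\quad(0\le r<R),\qquad\hat S_{-1}(i)=0 .
\]
We claim that
\begin{equation}\label{eq:sink}
 \hat S_r(i)-\hat S_r(i+1)\ge a_r\eps\delta/2\qquad(0\le r<R).
\end{equation}
Let $r_0=\lceil L\rceil+\ell$. If $r<r_0$, then $a_r\le N\Gamma$ and the term $b$ suffices. Let $r\ge r_0$. The $r_0$ layers ending with $V_r$ all have size at least $2a_r/\Gamma$. Since $|\varphi''|\le\frac\eps2\varphi'$, the derivative $\varphi'$ varies by a factor less than $2$ on a unit interval. Hence for every $y$,
\[
 \sum_{j\le r}a_j\varphi'(y-j)\ge\frac{2a_r}\Gamma\cdot\frac12\Big\lfloor\frac{r_0}L\Big\rfloor\ge\frac{a_r\ell}{2L\Gamma}.
\]
Integrating over an interval of length $\sigma$ gives~\eqref{eq:sink}.

We now show by induction that $S_r\ge\hat S_r(i)$ for all $r$ after $i$ transfer steps. This is clear for $i=0$. The layer means belonging to $\hat S(i)$ are $\varphi(-\sigma i-j)$, except that the one for $j=0$ is lower. As $F$ increases in its first argument, \eqref{eq:flux} holds for all consecutive pairs of these means. So by~\eqref{eq:rec} and its monotonicity, an updated $S_r$ is at least $\hat S_r(i)-a_r\eps\delta/2$, which is at least $\hat S_r(i+1)$ by~\eqref{eq:sink}. The other $S_r$ do not change, while $\hat S_r$ decreases.

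There are $2T$ transfer steps. From $\eps\ell\ge16$ we get $\Gamma\le16\delta^{-1/4}$. Therefore $b\le8N$ and
\[
 \sigma\le64\,\delta^{3/4}\ln(1/\delta)/\ell\le100\sqrt\delta/\ell,\qquad\text{so}\qquad2T\sigma\le R/4 .
\]
Take $r=\lfloor R/4\rfloor$. Then $a_r=\Omega(Nn^{1/40})$, so $2Tb+N=o(a_r)$. By Lemma~\ref{lem:meanfield}, whp the final average load in $V_0\cup\dots\cup V_r$ is at least
\[
 \varphi(-R/2)-o(1)\ge-R/(2L)-1-o(1).
\]
On the other hand, the layer index of a uniformly random vertex has mean at least $R-2\ell$, so $\mu\le2-(R-2\ell)/L$. The discrepancy is thus at least $R/(4L)-4$.

Finally, $R/L\ge\eps\ell g/(4\ln(1/\delta))$, and $\ln(1/\delta)=\Oh(\log(2T/(w\log n)))$, which is also $\Oh(g)$. For $C'$ large this gives $R/L\ge32$. So the discrepancy is at least $R/(8L)$, which has the claimed order. By averaging, some choice of matchings and directions satisfies Lemma~\ref{lem:relax} and has this discrepancy whp over the perturbation alone. \qed

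\subsection{Proof of Lemma~\ref{lem:odd}}

Let $p$ be the law of $Y$ and let $q=\Pr[Y\text{ is odd}]$. We may assume $q<1/4$. Let $j$ be a mode of $p$. Every other point has at most the mass of its neighbor in the direction of $j$. If $j$ were odd, this would give $1-q\le2q$, which is false. So $j$ is even, and the same comparison gives $p(j)\ge1-2q>1/2$. Hence $p(j\pm1)\le q\le p(j)/2$, and log-concavity yields $p(j\pm i)\le q2^{1-i}$ for $i\ge1$. Therefore $|\E Y-j|\le q\sum_{i\ge1}i2^{1-i}=4q$. \qed

\section{Proof of the Upper Bound}\label{sec:upper}

We bound the maximum load only. The minimum follows by considering $-x^{(t)}$, which is the same process with all directions reversed.

\subsection{Drift and noise}

Let $\rho^{(t)}=x^{(t)}-x^{(t-1)}\bP^{(t)}$ be the rounding error. Split it as $\rho^{(t)}=\beta^{(t)}+\nu^{(t)}$, where the \emph{drift} $\beta^{(t)}$ is its conditional expectation given the earlier rounds, and $\nu^{(t)}$ is the \emph{noise}. These vectors vanish at unmatched vertices and take opposite values at the two ends of a balancer. Let $\Odd^{(t)}_{uv}$ indicate that the balancer $[u:v]\in M^{(t)}$ receives an odd sum. Then $|\beta^{(t)}_u|=\eps\,\Odd^{(t)}_{uv}$. Given the past, the values $\nu^{(t)}_u$ at different balancers are independent and centered, and each ranges over an interval of length at most $\Odd^{(t)}_{uv}$. Unfolding the definition of $\rho^{(t)}$,
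\begin{equation}\label{eq:unfold}
 x^{(t)}=\xi^{(t)}+\sum_{s=1}^t\beta^{(s)}\bP^{[s+1,t]}+\sum_{s=1}^t\nu^{(s)}\bP^{[s+1,t]} .
\end{equation}

The next two lemmas show that the drift accumulates only like the square root of time.

\begin{lem}\label{lem:pyth}
If $\eta^{(s)}\bP^{(s)}=0$ for all $s$, then
\[
 \textstyle\big\|\sum_{s\le t}\eta^{(s)}\bP^{[s+1,t]}\big\|^2\le\sum_{s\le t}\|\eta^{(s)}\|^2 .
\]
\end{lem}

\begin{proof}
The sum $D^{(t)}$ on the left satisfies $D^{(t)}=D^{(t-1)}\bP^{(t)}+\eta^{(t)}$, and these two terms are orthogonal.
\end{proof}

Each coordinate of the drift term in~\eqref{eq:unfold} is at most $\eps\Psi$ in absolute value, where $\Psi$ is the local divergence
\[
 \Psi:=\max_{t\le T,\ z\in V}\ \sum_{s=1}^t\sum_{[u:v]\in M^{(s)}}\big|\bP^{[s+1,t]}_{u,z}-\bP^{[s+1,t]}_{v,z}\big| .
\]

\begin{lem}\label{lem:div}
$\Psi\le\sqrt{2\tau}\,(\sqrt{\ln n}+2)$.
\end{lem}

\begin{proof}
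Fix $t$ and $z$. Let $p^{(s)}$ be column $z$ of $\bP^{[s+1,t]}$, a probability vector with $p^{(s-1)}=p^{(s)}\bP^{(s)}$. Let $I_s=\sum_up^{(s)}_u\ln(np^{(s)}_u)\ge0$. Write $p=p^{(s)}$, and omit pairs of total mass zero. Pinsker's inequality on each matched pair, followed by Cauchy--Schwarz, gives
\[
 I_s-I_{s-1}\ge\sum_{[u:v]\in M^{(s)}}\frac{(p_u-p_v)^2}{2(p_u+p_v)}\ge\frac12\Big(\sum_{[u:v]\in M^{(s)}}|p_u-p_v|\Big)^2 .
\]
So the rounds $s\in(t-(j+1)\tau,\,t-j\tau]$ contribute at most $\sqrt{2\tau I_{t-j\tau}}$ to $\Psi$. We have $I_t=\ln n$. For $j\ge1$, all entries of $p^{(t-j\tau)}$ are within $n^{-j}$ of $1/n$. Hence $I_{t-j\tau}\le n\|p^{(t-j\tau)}-\one/n\|^2\le n^{2-2j}$. Now sum over $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mix}}\label{sec:mix}

We prove the following explicit form.

\begin{pro}\label{pro:mix}
Under the hypotheses of Theorem~\ref{thm:mix}, with probability $1-\Oh(1/n)$,
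\[
 \disc(x^{(T)})<\tfrac52+2\eps\Psi+6\eps\sqrt\tau .
\]
\end{pro}

An integer less than $\frac52+y$, where $y\ge0$, is at most $2+2y$. So the proposition and Lemma~\ref{lem:div} imply Theorem~\ref{thm:mix}.

Let $t_1=t_0+\tau$, so that $\|\xi^{(t)}-\mu\one\|_\infty\le1/n\le1/20$ for $t\ge t_1$. By (F2) we may assume $T=t_1+600\tau$. Set
\[
 \delta=\tfrac15+3\eps\sqrt\tau,\qquad k=\big\lceil\mu+\tfrac1{20}+\eps\Psi+\delta\big\rceil,\qquad H^{(t)}=(x^{(t)}-k\one)_+ .
\]
It suffices to show that $H^{(T)}=0$ with probability $1-\Oh(1/n)$. Together with the symmetric statement, this bounds the discrepancy strictly by $2(\frac1{20}+\eps\Psi+\delta)+2$, as required.

The idea is that a token can stay above level $k$ only if every vertex it meets has load at least $k$. For a fixed route, this forces a large deviation of a single linear function of the noise.

\medskip\noindent\emph{The tagged token.}
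Place a token at a vertex $z$ at time $t_1$. It stays put while its vertex is unmatched. When it enters a balancer $[u:v]$ in round $t$, it moves to $u$ with probability $H^{(t)}_u/(H^{(t)}_u+H^{(t)}_v)$ and otherwise to $v$. If the denominator is zero, it tosses a fair coin. Let $\gamma_t$ be its position. Say that it \emph{survives} if $H^{(t)}_{\gamma_t}>0$ for all $t\in[t_1,T]$.

The denominator equals $(x^{(t-1)}_u+x^{(t-1)}_v-2k)_+$, so it is determined before round $t$. Given the past, the token therefore takes each exit with probability in $[\frac12-\eps,\frac12+\eps]$.

The denominator is also at most $H^{(t-1)}_u+H^{(t-1)}_v$. Condition on the perturbation and give the token from $z$ the weight $H^{(t_1)}_z$. By induction on $t$, the expected weight that has survived so far and sits at $v$ is at least $H^{(t)}_v$. Consequently
\begin{equation}\label{eq:tag}
 \Pr[H^{(T)}\ne0]\le\Pr\big[\|H^{(t_1)}\|_\infty>n\big]+n\sum_z\Pr[\text{the token from $z$ survives}].
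\end{equation}
By (F1), the squared coefficients of the noise in one coordinate of~\eqref{eq:unfold} sum to at most $2$. So the first term is at most $ne^{-n^2}$ by the Azuma--Hoeffding inequality. It remains to bound each survival probability by $n^{-3}$.

\medskip\noindent\emph{The capacity of a route.}
Fix a possible route $\gamma=(\gamma_{t_1},\dots,\gamma_T)$. For $t_1<t\le T$, let $U_t$ consist of $\gamma_t$ and its partner in round $t$, if it has one. For $t\le t_1$, let $U_t=\emptyset$. Define vectors $h^{(t)}\in[0,1]^V$ backwards from $h^{(T+1)}=0$: let $h^{(t)}$ equal $1$ on $U_t$ and $h^{(t+1)}\bP^{(t+1)}$ elsewhere. Thus $h^{(t)}_v$ is the probability that an unbiased walk from $v$ at time $t$ ever meets the route. Put
\[
 a^{(t)}=h^{(t)}-h^{(t+1)}\bP^{(t+1)}\ge0,\qquad A(\gamma)=\sum_t\|a^{(t)}\|_1 .
\]
The vector $a^{(t)}$ is supported on $U_t$. Moreover $h^{(s)}=\sum_{t\ge s}a^{(t)}(\bP^{[s+1,t]})^{\mathsf T}$, so $\|h^{(s)}\|_1\le A(\gamma)$. The following lemma is proved in Section~\ref{sec:cap}.

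\begin{lem}\label{lem:cap}
Every route has $A(\gamma)\ge300\log n$.
\end{lem}

If the token survives along $\gamma$, then $x^{(t)}\ge k$ on $U_t$ for every $t$, because the outputs of a balancer differ by at most one. So on $U_t$ the noise term in~\eqref{eq:unfold} is at least $\delta$. Summing with the weights $a^{(t)}$ gives
\begin{equation}\label{eq:dev}
 Y(\gamma):=\sum_{s=1}^T\sum_{[u:v]\in M^{(s)}}\nu^{(s)}_u\big(h^{(s)}_u-h^{(s)}_v\big)\ge\delta A(\gamma).
\end{equation}
The balancers on the route do not contribute to $Y(\gamma)$, since $h^{(s)}=1$ at both of their outputs. By (F1), the squared coefficients in $Y(\gamma)$ sum to
\begin{align*}
 2\sum_s\big(\|h^{(s)}\|^2-\|h^{(s)}\bP^{(s)}\|^2\big)
 &\le2\sum_s\big(\|h^{(s)}\|^2-\|h^{(s)}-a^{(s)}\|^2\big)\\
 &\le4A(\gamma).
\end{align*}

\medskip\noindent\emph{Summing over routes.}
At each balancer that the token passes, let $p_t$ be the conditional probability, given the earlier rounds, of the exit that it takes. Let $\Lambda=\prod_t2p_t$. Each factor has conditional mean at most $1+4\eps^2$, so $\E\Lambda\le\exp(2400\eps^2\tau)$.

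Fix a route $\gamma$ through $j(\gamma)$ balancers. In each round, given the past, the token's move is independent of the noise at the other balancers. The indicator of the prescribed move, divided by $2p_t$, has conditional mean at most $1/2$. Applying Hoeffding's lemma round by round, we get
\[
 \E\Big[\one\{\text{the route is }\gamma\}\,\Lambda^{-1}e^{\delta Y(\gamma)-\delta^2A(\gamma)/2}\Big]\le2^{-j(\gamma)} .
\]
The right-hand sides sum to $1$ over all routes from $z$. With~\eqref{eq:dev} and Lemma~\ref{lem:cap}, this gives $\E[\Lambda^{-1}\one\{\text{survival}\}]\le\exp(-150\delta^2\log n)$. By Cauchy--Schwarz and $\delta^2\ge\frac1{25}+9\eps^2\tau$,
\[
 \Pr[\text{survival}]^2\le\exp\big(2400\eps^2\tau-150\delta^2\log n\big)\le n^{-6}.
\]
Substituting into~\eqref{eq:tag} proves Proposition~\ref{pro:mix}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The case $\eps\sqrt w>c$ follows from Theorem~\ref{thm:mix} with $\tau=\Oh(w\log n)$ and $t_0=\Oh(w\log(Kn))$.

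Now let $\eps\sqrt w\le c$. Here the drift bound $\eps\Psi$ can be of order $\log n$, so a different argument is needed. We exploit the fact that tokens above a fixed level and gaps below it can be moved by independent coins.

Fix $\theta=10^{-5}$. A \emph{block} is a sequence of $w'=w\lceil\log(2/\theta)\rceil$ consecutive rounds. Its matrix $\bQ$ has $\lambda(\bQ)\le\theta/2$. Choose $c$ so small that $\eps^2w'\le\theta^2/32$. The following lemma is proved in Section~\ref{sec:block}.

\begin{lem}\label{lem:block}
Let a block turn the load vector $y$ into $y'$.
\begin{enumerate}
\item If $y$ is fixed, then $\E\|y'-y\bQ\|^2\le2n$. If moreover $y\ge0$, then also $\E\|y'-y\bQ\|^2\le5\|y\|_1$.
\item If $y\ge0$ is random and independent of the perturbation of the block, then $\big\|\E y'-\frac1n\|\E y\|_1\one\big\|\le\theta\|\E y\|$.
\end{enumerate}
\end{lem}

Let $Z_i$ be the value of $\|x-\mu\one\|^2$ after $i$ blocks. By part (1), the conditional mean of $Z_{i+1}$ is at most $Z_i/4+4n$, which is at most $Z_i/2$ if $Z_i>16n$. Since $Z_i$ never increases, $\E[Z_i\one\{Z_i>16n\}]\le2^{-i}K^2n$. So after $\Oh(\log(Kn))$ blocks we have $Z_i\le16n$ with probability $1-1/n$. Put $k=\lceil\mu+\frac12\rceil$. From then on,
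\begin{equation}\label{eq:ready}
 \|x-k\one\|^2\le19n .
\end{equation}

Restart the clock. Let $X_i$ be the load vector after $i$ further blocks, and let $H_i=(X_i-k\one)_+$.

\begin{lem}\label{lem:phase}
There is an absolute constant $\kappa>0$ with the following property. Let $X_0$ be fixed and satisfy~\eqref{eq:ready}. Let $\|H_0\|^2=\delta n>0$ and $J=\lceil\log(20/\delta)\rceil$. Then $\E\|H_J\|^2\le e^{-\kappa J}\|H_0\|^2$.
\end{lem}

This implies the theorem. We always have $1\le J\le J^*:=\lceil\log(20n)\rceil$. We claim that $\E\|H_{i+J^*}\|^2\le e^{-\kappa i}\|H_0\|^2$ for all $i\ge-J^*$, from any start satisfying~\eqref{eq:ready}. For $i\le0$ this is (F2). For $i>0$, apply the claim for $i-J$ to the process restarted at $X_J$, and then the lemma. With $i=\Oh(\log n)$ we conclude that all loads are at most $\lceil\mu+\frac12\rceil$ with probability $1-\Oh(1/n)$. By symmetry they are at least $\lfloor\mu-\frac12\rfloor$. These two integers differ by less than $3$.

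\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Give every balancer two independent copies of its perturbation, a \emph{high coin} and a \emph{low coin}. It uses the high coin if its input sum exceeds $2k$, and the low coin otherwise. This does not change the law of the process, and (F3) still holds. Let $\cG_i$ be generated by all coins of the first $i$ blocks together with \emph{all} low coins. We compare the process with two others.

\smallskip\noindent\emph{From below.}
For $l\ge i$, let $W_{i,l}$ be the load at time $l$ of the process started at time $i$ from $\min(X_i,k\one)$. It uses only low coins, so it is $\cG_i$-measurable. By (F3), $W_{i-1,l}\le W_{i,l}\le k\one$. By conservation of load,
\begin{equation}\label{eq:fill}
 \|W_{i,l}-W_{i-1,l}\|_1=D_i:=\|H_{i-1}\|_1-\|H_i\|_1 .
\end{equation}

\smallskip\noindent\emph{From above.}
Run block $l+1$ on $\max(X_l,k\one)$ and call the result $k\one+G_{l+1}$. Then $H_{l+1}\le G_{l+1}$, and $G_{l+1}$ arises from $H_l$ by balancing with high coins only. For $l\ge i$ put $r_{i,l}=\E[H_l\mid\cG_i]$. Lemma~\ref{lem:block}(2), applied conditionally on $\cG_i$, gives
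\begin{gather}
 \big\|\E[G_{l+1}\mid\cG_i]-\tfrac1n\|r_{i,l}\|_1\one\big\|\le\theta\|r_{i,l}\|,\label{eq:flat}\\
 \|r_{i,l+1}\|\le\theta\|r_{i,l}\|+\|r_{i,l}\|_1/\sqrt n .\label{eq:contract}
\end{gather}

\smallskip\noindent\emph{Choice of a time.}
Let $\Phi_i=\E\|H_i\|^2$ and $N_i=\E\|H_i\|_1\le\Phi_i$. We take $\kappa$ small, and in particular $e^{2\kappa}\le2^{1/4}$. Suppose for a contradiction that $\Phi_J>e^{-\kappa J}\Phi_0$. Choose $l\in[0,J]$ to maximize $e^{2\kappa l}\Phi_l$, and write $\Phi=\Phi_l$. Since $\Phi_l\le\Phi_0$, we have $l>J/2$. Moreover,
\begin{equation}\label{eq:sun}
 \Phi_{l-j}\le e^{2\kappa j}\Phi,\qquad\E D_{l-j}\le\big(e^{2\kappa(j+1)}-1\big)\Phi,
\end{equation}
for $0\le j\le l$ and $0\le j<l$ respectively. For the second bound, note that $t_+^2-t_+$ is convex on $\Z$. Hence $\E D_i\le\Phi_{i-1}-\Phi_i$ by (F2).

Let $B$ be the set of vertices where $W_{0,l}<k$, and let $\Sigma=\E\sum_{v\in B}H_l(v)$. We show that $\Sigma$ is both large and small.

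\smallskip\noindent\emph{Step 1: $N_{l-1}\ge\Phi/64$.}
Since $\|H_{l-1}\|_1\le19n$, the matrix $\bQ$ of block $l$ satisfies $\|H_{l-1}\bQ\|^2\le\frac1{16}\|H_{l-1}\|^2+19\|H_{l-1}\|_1$. By Lemma~\ref{lem:block}(1),
\[
 \Phi\le\E\|G_l\|^2\le\tfrac18\Phi_{l-1}+48N_{l-1}\le\tfrac14\Phi+48N_{l-1}.
\]

\smallskip\noindent\emph{Step 2: $\Sigma\ge10^{-4}\Phi$.}
The nonnegative vector $k\one-W_{0,l}$ has sum at least $n(k-\mu)\ge n/2$. Its squared norm is at most $19n$ by~\eqref{eq:ready} and (F2). Hence $|B|\ge n/76$. The set $B$ is $\cG_0$-measurable and $\|G_l-H_l\|_1=D_l$. So~\eqref{eq:flat} gives
\[
 \Sigma\ge N_{l-1}/76-\theta\sqrt n\,\E\|r_{0,l-1}\|-\E D_l .
\]
Unfold~\eqref{eq:contract}, and use $\sqrt n\,\|H_0\|=\Phi_0/\sqrt\delta$ and~\eqref{eq:sun}:
\[
 \theta\sqrt n\,\E\|r_{0,l-1}\|\le\Big(\frac{(2\theta)^l}{\sqrt\delta}+\sum_{j\ge2}\theta^{j-1}2^j\Big)\Phi\le8\theta\Phi .
\]
Here we used $(2\theta)^{l-1}\le4^{1-l}\le4\cdot2^{-J}\le\delta/5\le\sqrt\delta$. With Step 1,
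\[
 \Sigma\ge\big(\tfrac1{4864}-8\theta-(e^{2\kappa}-1)\big)\Phi\ge10^{-4}\Phi
\]
for small $\kappa$.

\smallskip\noindent\emph{Step 3: $\Sigma=\Oh(\sqrt\kappa)\Phi$.}
If $H_l(v)>0$, then $W_{l,l}(v)=k$. If also $v\in B$, then for some $i\in[1,l]$ the vertex $v$ lies in
\[
 B_i=\{u:W_{i-1,l}(u)<k=W_{i,l}(u)\}.
\]
This set is $\cG_i$-measurable, and $|B_i|\le D_i$ by~\eqref{eq:fill}. Hence
\[
 \Sigma\le\sum_{i=1}^l\E\sum_{v\in B_i}r_{i,l}(v)\le\sum_{i=1}^l\E\big[\|r_{i,l}\|\sqrt{D_i}\big].
\]
We have $\|H_i\|_1\le\|H_i\|^2\le\delta n$, and so $\|H_i\|_1\le\sqrt{\delta n}\,\|H_i\|$. Unfolding~\eqref{eq:contract} from $r_{i,i}=H_i$ therefore gives $\|r_{i,l}\|\le(\theta^{l-i}+2\sqrt\delta)\|H_i\|$. Put $j=l-i$ and apply Cauchy--Schwarz, \eqref{eq:sun} and $e^y-1\le ye^y$:
\[
 \Sigma\le\Phi\sum_{j=0}^{J-1}\big(\theta^j+2\sqrt\delta\big)\sqrt{2\kappa(j+1)}\;e^{\kappa(2j+1)} .
\]
Since $\sqrt\delta\le7\cdot2^{-J/2}$ and $e^{2\kappa}\le2^{1/4}$, the sum is $\Oh(\sqrt\kappa)$ with an absolute constant.

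\smallskip
As $\Phi>0$, Steps 2 and 3 contradict each other when $\kappa$ is small enough.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cap}}\label{sec:cap}

Write $A=A(\gamma)$. Let $(s,s']$ be one of the $600$ consecutive intervals of length $\tau$ in $(t_1,T]$. We show that
\begin{equation}\label{eq:window}
 \sum_{s<t<s'}\|a^{(t)}\|_1\ge\log\frac n{2A}.
\end{equation}
Summing over the intervals gives $A\ge600\log(n/(2A))$. So either $A>\sqrt n/2$ or $A\ge300\log n$, and the lemma follows for large $n$.

For $t_1\le t<T$ we have $\gamma_t\in U_{t+1}$, so $h^{(t+1)}\bP^{(t+1)}$ equals $1$ at $\gamma_t$. Hence $a^{(t)}$ is supported on the partner of $\gamma_t$, and is zero if there is none. It follows that $\|a^{(t)}\|_1\le1$ and, for $t>t_1$,
\[
 a^{(t)}\bP^{(t)}\le\tfrac12\|a^{(t)}\|_1\,h^{(t)}\bP^{(t)},
\]
because $h^{(t)}\bP^{(t)}=1$ on $U_t$.

Let $f^{(t)}=h^{(s')}(\bP^{[t+1,s']})^{\mathsf T}$ and $c_t=\prod_{t\le i<s'}(1-\frac12\|a^{(i)}\|_1)$. We claim that $f^{(t-1)}\ge c_t\,h^{(t)}\bP^{(t)}$ for $s<t\le s'$. For $t=s'$ this is an equality. If it holds for $t+1$, then
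\[
 f^{(t-1)}=f^{(t)}\bP^{(t)}\ge c_{t+1}\big(h^{(t)}-a^{(t)}\big)\bP^{(t)}\ge c_t\,h^{(t)}\bP^{(t)}.
\]

Evaluate the case $t=s+1$ at $\gamma_s$. All entries of $\bP^{[s+1,s']}$ are at most $2/n$, so
\[
 c_{s+1}\le f^{(s)}_{\gamma_s}\le\tfrac2n\|h^{(s')}\|_1\le2A/n .
\]
Since $1-y/2\ge2^{-y}$ on $[0,1]$, this proves~\eqref{eq:window}. \qed

\subsection{Proof of Lemma~\ref{lem:block}}\label{sec:block}

Number the rounds of the block $1,\dots,w'$, and let $y^{(s)}$ be the load after round $s$.

(1) By~\eqref{eq:unfold}, $y'-y\bQ$ is the sum of a drift term and a noise term. By Lemma~\ref{lem:pyth}, the squared norm of the drift term is at most $2\eps^2$ times the number of odd balancers. This is at most $\eps^2w'n$, and at most $2\eps^2w'\|y\|_1$ if $y\ge0$.

For $[u:v]\in M^{(s)}$ let $d_{s,uv}=\|(e_u-e_v)\bP^{[s+1,w']}\|$. The noise term is a sum of martingale differences. Its expected squared norm is therefore at most $\Xi/4$, where
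\[
 \Xi=\E\sum_s\sum_{[u:v]\in M^{(s)}}\Odd^{(s)}_{uv}\,d_{s,uv}^2 .
\]
Put $q^{(s)}_v=\|e_v\bP^{[s+1,w']}\|^2\in[0,1]$. For a balancer of round $s$, the parallelogram law and the triangle inequality give
\[
 q^{(s-1)}_u=q^{(s-1)}_v=\tfrac12\big(q^{(s)}_u+q^{(s)}_v\big)-\tfrac14d_{s,uv}^2,\qquad\big|q^{(s)}_u-q^{(s)}_v\big|\le2d_{s,uv}.
\]
At unmatched vertices $q$ does not change. Summing the identity over all balancers and rounds gives $\Xi\le2n$.

Now let $y\ge0$. In round $s$, the inner product $\langle y^{(s)},q^{(s)}\rangle$ increases by
\[
 \sum_{[u:v]\in M^{(s)}}\Big(\tfrac14\big(y^{(s-1)}_u+y^{(s-1)}_v\big)d_{s,uv}^2+\rho^{(s)}_u\big(q^{(s)}_u-q^{(s)}_v\big)\Big).
\]
An odd balancer holds at least one token. So the conditional mean of a summand is at least
\[
 \Odd^{(s)}_{uv}\big(\tfrac14d_{s,uv}^2-2\eps d_{s,uv}\big)\ge\Odd^{(s)}_{uv}\big(\tfrac18d_{s,uv}^2-8\eps^2\big).
\]
The inner product stays in $[0,\|y\|_1]$. Hence $\Xi\le8\|y\|_1+64\eps^2w'\|y\|_1\le9\|y\|_1$. Both claims now follow from $\|f+f'\|^2\le2\|f\|^2+2\|f'\|^2$.

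(2) Let $f^{(s)}=\E y^{(s)}$ and $\eta^{(s)}=\E\beta^{(s)}$, so that $f^{(s)}=f^{(s-1)}\bP^{(s)}+\eta^{(s)}$ and $\eta^{(s)}\bP^{(s)}=0$. At a balancer $[u:v]$ we have $|\eta^{(s)}_u|\le\eps(f^{(s-1)}_u+f^{(s-1)}_v)$. Therefore
\begin{equation}\label{eq:grow}
 \|\eta^{(s)}\|^2\le4\eps^2\|f^{(s-1)}\|^2,\qquad\|f^{(s)}\|^2\le(1+4\eps^2)\|f^{(s-1)}\|^2 .
\end{equation}
By Lemma~\ref{lem:pyth},
\[
 \|f^{(w')}-f^{(0)}\bQ\|^2\le\big((1+4\eps^2)^{w'}-1\big)\|f^{(0)}\|^2\le\tfrac14\theta^2\|f^{(0)}\|^2 .
\]
Finally, $f^{(0)}\bQ$ is within $\frac\theta2\|f^{(0)}\|$ of $\frac1n\|f^{(0)}\|_1\one$. \qed

\subsection{Optimality of the value $2$}\label{sec:two}

Let $\eps\sqrt w\le c$, and take the input $e_u-e_v$ with $u\ne v$. The discrepancy is $2$ until the entries $+1$ and $-1$ enter the same balancer. Until then they move like independent single tokens, one in the given network and one in the reversed network.

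Start two such independent tokens at independent uniform vertices. By Lemma~\ref{lem:block}(2), the law of each has norm at most $2/\sqrt n$ at the end of every block. By~\eqref{eq:grow} it has norm at most $4/\sqrt n$ at all times. So by Cauchy--Schwarz, they enter a given round as a matched pair with probability at most $16/n$. Conditioning on distinct starting vertices, we find a pair $u\neq v$ that meets within $T$ rounds with probability at most $16T/(n-1)$.

\section{Deriving the Upper Bound for the Periodic Case}\label{sec:periodic}

Let the network repeat $d$ matchings, and let $\lambda=\lambda(\bP^{[1,d]})<1$. Some authors use the second eigenvalue of $\bP^{[1,d]}(\bP^{[1,d]})^{\mathsf T}$, which is $\lambda^2$; this changes the gap by a factor of at most $2$. Any $d(\lceil1/(1-\lambda)\rceil+1)$ consecutive rounds contain $\lceil1/(1-\lambda)\rceil$ full periods, so we may take $w\le3d/(1-\lambda)$. By Theorem~\ref{thm:main}, after $\Oh(d\log(Kn)/(1-\lambda))$ rounds the discrepancy is whp
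\[
 \text{at most }2\quad\text{if }\ \eps\le c\sqrt{\frac{1-\lambda}{3d}},\qquad\text{and}\qquad\Oh\Big(\eps\sqrt{\frac d{1-\lambda}}\,\log n\Big)\quad\text{otherwise}.
\]

Now let $\alpha=1/2$. Let $\tau_{\mathrm{cont}}(K)$ be the number of rounds, taken in whole periods, that the idealized process needs to reduce every discrepancy $K$ to $1$. Then $2\tau_{\mathrm{cont}}(n)$ is a mixing time. By Theorem~\ref{thm:mix}, the discrepancy is whp at most $2$ after $\tau_{\mathrm{cont}}(K)+\Oh(\tau_{\mathrm{cont}}(n))$ rounds. For $K\ge n$ this is $\Oh(\tau_{\mathrm{cont}}(K))$.

Random matchings are handled by conditioning on the sequence. Suppose that any given interval of $\tau$ rounds divides all idealized discrepancies by $n$, except with probability $n^{-3}$. This follows from the global mixing hypothesis of~\cite{BEF}. For $K\le2^n$, a union bound over consecutive intervals shows that whp $2\tau$ is a mixing time for the first $\Oh(\tau\log(Kn)/\log n)$ rounds. Hence, for $\alpha=1/2$, discrepancy $2$ is reached within that many rounds.

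\section{Deriving the Upper Bound for $\ccc_n$}\label{sec:ccc}

Let $n$ be a power of two. In a cascade of copies of the $\ccc_n$, the rounds cycle through the $\log n$ directions of the hypercube. Any $\log n$ consecutive rounds average the load perfectly, so we may take $t_0=\tau=\log n$ for every input.

For $t-s<\log n$, each column of $\bP^{[s+1,t]}$ is uniform on a subcube that does not use the direction of round $s$. So round $s$ contributes exactly $1$ to the local divergence. Earlier rounds contribute nothing, and hence $\Psi\le\log n$. By Proposition~\ref{pro:mix}, after $602$ copies the discrepancy is whp less than
\[
 \tfrac52+(1-2\alpha)\log n+3(1-2\alpha)\sqrt{\log n}.
\]
In particular it is at most $2$ whenever $\frac12-\alpha\le1/(16\log n)$. Theorem~\ref{thm:main} extends this to $\frac12-\alpha\le c/\sqrt{\log n}$, at the price of $\Oh(\log(Kn))$ copies.

\begin{thebibliography}{99}

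\bibitem{AHS} J.~Aspnes, M.~Herlihy and N.~Shavit. Counting networks. \emph{J. ACM} 41 (1994).

\bibitem{BDKY} I.~Benjamini, H.~Duminil-Copin, G.~Kozma and A.~Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.} 43 (2015).

\bibitem{BEF} P.~Berenbrink, R.~Els\"asser, T.~Friedetzky, H.~Hosseinpour, D.~Kaaser, P.~Kling and T.~Sauerwald. (Almost) perfect discrete iterative load balancing. arXiv:2510.15473.

\bibitem{BKK} P.~Berenbrink, R.~Klasing, A.~Kosowski, F.~Mallmann-Trenn and P.~Uzna\'nski. Improved analysis of deterministic load-balancing schemes. arXiv:1404.4344.

\bibitem{FS} T.~Friedrich and T.~Sauerwald. Near-perfect load balancing by randomized rounding. In \emph{Proc. STOC}, 2009.

\bibitem{FSV} T.~Friedrich, T.~Sauerwald and D.~Vilenchik. Smoothed analysis of balancing networks. arXiv:1006.1443.

\bibitem{Gao} J.~Gao. Quantum union bounds for sequential projective measurements. \emph{Phys. Rev. A} 92 (2015).

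\bibitem{MS09} M.~Mavronicolas and T.~Sauerwald. A randomized, $O(\log w)$-depth 2-smoothing network. In \emph{Proc. SPAA}, 2009, 178--187.

\bibitem{MS10} M.~Mavronicolas and T.~Sauerwald. The impact of randomization in smoothing networks. \emph{Distrib. Comput.} 22 (2010), 381--411.

\bibitem{RSW} Y.~Rabani, A.~Sinclair and R.~Wanka. Local divergence of Markov chains and the analysis of iterative load-balancing schemes. In \emph{Proc. FOCS}, 1998.

\bibitem{RSSV} J.~Rybicki, J.~Solnerzik, O.~Stietel and R.~Vacus. Space-efficient population protocols for exact majority on general graphs. arXiv:2508.11384.

\bibitem{SS} T.~Sauerwald and H.~Sun. Tight bounds for randomized load balancing on arbitrary network topologies. In \emph{Proc. FOCS}, 2012. arXiv:1201.2715.

\bibitem{ST} D.~A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{J. ACM} 51 (2004).

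\end{thebibliography}

\end{document}
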